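\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\partial\Gamma}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\leaf}{\mathfrak s_\rho}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Leaves of Foliated Projective Structures and the Twisted Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nolte characterized the Fuchsian representations in the $\PSL(4,\R)$ Hitchin component by the projective geometry of the leaves of their properly convex foliated projective structures. We give a short and elementary proof of his theorem. An accumulation of projective equivalences between leaves gives a differential equation, which makes an arc of the dual curve of a leaf twice differentiable. One group element then shows that the dual Frenet curve is a twisted cubic.

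The proof also shows that, for a non-Fuchsian representation, each projective class contains at most countably many leaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$, and let $\Gamma=\pi_1(S)$. Guichard and Wienhard \cite{GW} attach to each Hitchin representation $\rho:\Gamma\to\PSL(4,\R)$ a properly convex foliated projective structure on $T^1S$. Its developed leaves are properly convex domains $C_x$ in planes of $\RP^3$, indexed by the points $x$ of the circle $\bG$. Taking projective classes gives the \emph{leaf map}
\[
\leaf:\bG\to\mathfrak C,\qquad x\mapsto [C_x],
\]
where $\mathfrak C$ is the non-Hausdorff space of projective classes of properly convex domains in $\RP^2$. Our purpose is to give a simple proof of the main theorem of \cite{Nolte}.

\begin{theorem}[Nolte]\label{main}
For $\rho\in\Hit_4(S)$, the following conditions are equivalent:
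\begin{enumerate}
\item $\rho$ is Fuchsian;
\item $\leaf$ is constant;
\item the image of $\leaf$ is countable;
\item some leaf is divisible, or represents a closed point of $\mathfrak C$, or has a non-discrete group of projective automorphisms.
\end{enumerate}
\end{theorem}

We treat equivalences between different leaves and symmetries of a single leaf together. For a properly convex domain $\Omega\subset\RP^2$, let
\[
E_\rho(\Omega)\subset\PP(\operatorname{Hom}(\R^3,\R^4))
\]
be the set of projective embeddings $\RP^2\to\RP^3$ that carry $\Omega$ onto some leaf. Theorem \ref{main} is a quick consequence of the next statement.

\begin{theorem}\label{discrete}
If $\rho\in\Hit_4(S)$ is not Fuchsian, then for every $\Omega$ each point of $E_\rho(\Omega)$ is isolated.
\end{theorem}

This also gives a sharpening of Theorem \ref{main}, which we have not found in the literature.

\begin{corollary}\label{fibres}
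If $\rho\in\Hit_4(S)$ is not Fuchsian, then every fibre of $\leaf$ is countable.
\end{corollary}

\subsection{Outline of Proof}
The planes containing the leaves form a $C^1$ curve $\eta^1$ in the dual projective space. The tangent lines of $C_x$ form a plane curve $D_x$, which is the projection of $\eta^1$ from its own point $\eta^1(x)$. There are two steps.

First, suppose that $E_\rho(\Omega)$ has a non-isolated point. Then a convergent sequence of distinct projections carries $\eta^1$ onto one and the same plane curve. Differentiating along the sequence expresses the slope of this curve in terms of $C^1$ functions, so the curve has a $C^2$ arc. The group plays no part in this step.

Second, choose $\gamma\in\Gamma$ with both fixed points in a part of that arc where the curvature is nonzero. Iterating $\gamma$ and $\gamma^{-1}$ gives two quadratic equations for $\eta^1$, and these cut out a twisted cubic. So $\rho$ is Fuchsian.

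\subsection{Context and Related Results}

\subsubsection{The Original Proof}
The only earlier proof that we know is that of \cite{Nolte}, to whose April 2023 version we refer. It separates the cases of discrete and non-discrete automorphism groups. In the first, a Baire category argument yields continuous families of equivalences, and a comparison of boundary regularity exponents yields a relation among eigenvalues. In the second, Benoist's result that $\leaf$ has closed image is used. The conclusion is then drawn from the classification of Zariski closures of Hitchin representations (Guichard; see \cite{Sambarino}) and from Benoist's limit cone theorem \cite{BenoistCone}.

None of these ingredients is needed here. Theorem \ref{discrete} uses only the description of leaves by Frenet curves and basic facts about the action of $\Gamma$ on the circle. For the word ``divisible'' in Theorem \ref{main} we also need a classical theorem of Benz\'ecri, as does \cite{Nolte}. We do keep one observation from \cite{Nolte}, and reprove it as Lemma \ref{closedleaf}: a leaf map that takes a closed point as a value is constant.

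Nolte combines Theorem \ref{main} with the closedness of the image of $\leaf$ to answer a question of Benz\'ecri on minimal closed subsets of $\mathfrak C$. We do not revisit that application.

\subsubsection{Classical Ideas}
Passing to a limit of normalized differences, as we do in the first step, is the device of the von Neumann--Cartan closed subgroup theorem. The degenerate case of that step is the classical generation of a twisted cubic by a pencil of $3\times4$ matrices; see \cite{Harris} for twisted cubics.

Rescaling a convex curve at a point of nonzero curvature to obtain a conic goes back to Kuiper \cite{Kuiper} and Benz\'ecri \cite{Benzecri}. It appears in \cite[\S4.5]{Nolte}, and our second step is close to a dual form of \cite[Corollary 1.4]{Nolte}, which is deduced there from the main theorem. For other results in which smoothness forces rigidity, see \cite{BenoistDiv,PS}. We use none of these results in the second step.

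\medskip
\noindent\textbf{Organization.} Background on plane convex geometry is in \S\ref{sec-convex}, and background on Hitchin representations and their leaves is in \S\ref{sec-hitchin}. The two steps and the deduction of the theorems make up \S\ref{sec-proofs}.

\section{Convex Domains and Plane Curves}\label{sec-convex}

A convex open subset of $\RP^2$ is \emph{properly convex} if its closure lies in an affine chart. The set of these domains carries the Hausdorff topology on closures, and $\mathfrak C$ is its quotient by $\PGL(3,\R)$. A domain is \emph{divisible} if a discrete group of projective automorphisms acts cocompactly on it.

\begin{theorem}[Benz\'ecri \cite{Benzecri}; see {\cite[\S4.5]{Goldman}}]\label{benzecri}
The class of a divisible domain is a closed point of $\mathfrak C$.
\end{theorem}

Call an open arc in a projective plane \emph{curved} if it is a $C^2$ submanifold whose curvature in affine charts is nowhere zero. This property is projectively invariant. A curved arc through $[1:0:0]$ with tangent line $\{u_2=0\}$ has, in the chart $u_0=1$, a local equation $u_2=\kappa u_1^2+o(u_1^2)$ with $\kappa\neq0$. Thus along the arc
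\begin{equation}\label{taylor}
Q(u):=\frac{u_0u_2}{u_1^2}\longrightarrow\kappa\neq0\qquad\text{as } u\to[1:0:0].
\end{equation}

\section{Hitchin Representations and Their Leaves}\label{sec-hitchin}

We use three standard facts about the action of $\Gamma$ on $\bG$ (see \cite[\S1.1]{GW}). Every orbit is dense. Every $\gamma\neq e$ has fixed points $\gamma^+\neq\gamma^-$ such that $\gamma^{\pm n}y\to\gamma^\pm$ for all $y\neq\gamma^\mp$. The pairs $(\gamma^+,\gamma^-)$ are dense in $\bG\times\bG$.

\subsection{Frenet Curves}
Let $\xi=(\xi^1,\xi^2,\xi^3)$ be a continuous map from $\bG$ to the full flags of a $4$-dimensional real vector space, with $\dim\xi^k=k$. It is a \emph{Frenet curve} if:
\begin{itemize}
\item[(F1)] the sum $\xi^{k_1}(x_1)+\dots+\xi^{k_j}(x_j)$ is direct whenever the $x_i$ are distinct and $k=k_1+\dots+k_j\leq4$;
\item[(F2)] for $k\leq 3$, this sum tends to $\xi^k(x)$ when the distinct points $x_i$ all tend to $x$.
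\end{itemize}

\begin{theorem}[Labourie \cite{Labourie}, Guichard \cite{Guichard}]
Each $\rho\in\Hit_4(S)$ has a unique equivariant Frenet curve $\xi$ in $\R^4$. The annihilators $\eta^k(x)=\xi^{4-k}(x)^\perp$ form a Frenet curve $\eta$ in $W=(\R^4)^*$, equivariant for the dual representation $\rho^*$.
\end{theorem}

Let $\tau:\PGL(2,\R)\to\PGL(4,\R)$ be the irreducible representation, which is self-dual. We call $\rho$ \emph{Fuchsian} if it is conjugate to $\tau\circ j$ with $j:\Gamma\to\PSL(2,\R)$ discrete and faithful. In that case $\xi^1$ and $\eta^1$ trace out \emph{twisted cubics}, that is, projective images of
\[
T=\{[1:s:s^2:s^3] : s\in\R\cup\{\infty\}\}.
\]
The stabilizer of $T$ is $\tau(\PGL(2,\R))$. Indeed, an element of the stabilizer acts birationally on the parameter $s$, hence by a M\"obius map, and it is determined by this action because $T$ contains a projective frame.

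\subsection{Leaves and Their Dual Curves}
We need only the following description of the leaves.

\begin{theorem}[Guichard--Wienhard {\cite[\S4]{GW}}]\label{leaves}
The leaf $C_x$ is a properly convex domain in $\PP(\xi^3(x))$. Its boundary is a $C^1$ curve, parametrized together with its tangent lines by the Frenet curve
\[
y\longmapsto
\begin{cases}
\big(\xi^2(y)\cap\xi^3(x),\ \xi^3(y)\cap\xi^3(x)\big) & y\neq x,\\
\big(\xi^1(x),\ \xi^2(x)\big) & y=x
\end{cases}
\]
in $\xi^3(x)$.
\end{theorem}

The dual space of $\xi^3(x)$ is $W/\eta^1(x)$. Theorem \ref{leaves} therefore identifies the set of tangent lines of $C_x$ with the following curve.

\begin{definition}
The \emph{dual curve} $D_x\subset\PP(W/\eta^1(x))$ consists of the images of $\eta^1(y)$ for $y\neq x$, together with the image of $\eta^2(x)$.
\end{definition}

\begin{lemma}[Closed Values; cf.\ {\cite[\S\S4.3.1, 4.6]{Nolte}}]\label{closedleaf}
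If some value of $\leaf$ is a closed point of $\mathfrak C$, then $\leaf$ is constant.
\end{lemma}

\begin{proof}
The boundary point of $C_x$ with parameter $y$ has annihilator $\eta^2(y)+\eta^1(x)$ if $y\neq x$, and $\eta^3(x)$ if $y=x$. By (F1) and (F2) it is continuous in $(x,y)$. For $x$ near $x_0$, identify $\xi^3(x)$ with $\xi^3(x_0)$ by a fixed linear projection. The curves $\partial C_x$ then vary continuously in one affine chart, and so do their convex hulls $\overline{C_x}$. Hence $\leaf$ is continuous.

Since $\rho(\gamma)C_x=C_{\gamma x}$, the fibre over a closed value is nonempty, closed and $\Gamma$-invariant. It is therefore all of $\bG$.
\end{proof}

\section{Proofs of the Theorems}\label{sec-proofs}

\subsection{Coordinates}
We begin by writing $\eta^1$ as a graph.

\begin{lemma}[Graph Coordinates]\label{graph}
Let $x\in\bG$, and let $e_0,\dots,e_3$ be a basis of $W$ with $\eta^k(x)=\langle e_{4-k},\dots,e_3\rangle$ for $k=1,2,3$. There are a homeomorphism $s$ from $\bG-\{x\}$ onto an open interval $I$, and $C^1$ functions $f,g$ on $I$, such that $\eta^1(y)$ is spanned by
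\[
v(s)=(1,s,f(s),g(s)),\qquad s=s(y).
\]
The function $f$ is not affine on any subinterval.
\end{lemma}

\begin{proof}
By (F1), for $y\neq x$ the line $\eta^1(y)$ is not in $\eta^3(x)$, so it has a generator with first coordinate $1$. The second coordinate $s(y)$ is continuous. It is injective because $\eta^2(x)+\eta^1(y)+\eta^1(y')$ is direct for distinct $x,y,y'$. This defines $I$, $f$ and $g$.

The secant through $\eta^1(y)$ and $\eta^1(y')$ meets the plane $\eta^3(x)$ at $[0:1:\Delta f/\Delta s:\Delta g/\Delta s]$. By (F2), as $y'\to y$ this point tends to $\eta^2(y)\cap\eta^3(x)$. The limit is continuous in $y$, and it has nonzero second coordinate because $\eta^2(y)\cap\eta^2(x)=0$. So $f$ and $g$ are $C^1$.

If $f$ were affine on an interval, that part of $\eta^1$ would lie in a plane through $\eta^1(x)$, contrary to (F1).
\end{proof}

\subsection{Differentiating a Sequence of Equivalences}

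\begin{proposition}[Accumulation Gives Curvature]\label{step1}
If $E_\rho(\Omega)$ has a non-isolated point, then some dual curve $D_x$ contains a curved arc.
\end{proposition}

\begin{proof}
Take a non-isolated point of $E_\rho(\Omega)$ and a sequence of other points of $E_\rho(\Omega)$ converging to it. Their transposes are surjective linear maps $L,L_n:W\to(\R^3)^*$, defined up to scale, with kernels $\eta^1(x)$ and $\eta^1(x_n)$ for some $x,x_n\in\bG$. They carry $D_x$ and $D_{x_n}$, respectively, onto the same curve $D$, namely the set of tangent lines of $\Omega$.

Use the coordinates of Lemma \ref{graph} at $x$, and choose coordinates on $(\R^3)^*$ in which $L(u_0,u_1,u_2,u_3)=(u_0,u_1,u_2)$. Then
\[
D=\{[1:s:f(s)] : s\in I\}\cup\{[0:0:1]\}.
\]
It suffices to show that $f$ is $C^2$ on some subinterval. As $f$ is not affine there, $f''$ is then nowhere zero on a smaller subinterval.

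Fix a linear complement of $\R L$ in $\operatorname{Hom}(W,(\R^3)^*)$. For large $n$ we may scale $L_n$ so that
\[
L_n=L+\varepsilon_nM_n,\qquad 0<\varepsilon_n\to0,
\]
with $M_n$ a unit vector in this complement. After passing to a subsequence, $M_n\to M\notin\R L$. Write $Mv(s)=(m_0(s),m_1(s),m_2(s))$. The $m_i$ are linear combinations of $1,s,f,g$, so they are $C^1$.

Fix $s\in I$. For large $n$ the vector
\[
L_nv(s)=(1,s,f(s))+\varepsilon_n\,(m_0(s),m_1(s),m_2(s))+o(\varepsilon_n)
\]
has nonzero first coordinate. In particular it is nonzero, so it represents a point of $D$, which must have the form $[1:s_n:f(s_n)]$. Dividing by the first coordinate gives
\[
s_n=s+\varepsilon_n(m_1-sm_0)+o(\varepsilon_n),\qquad
f(s_n)=f(s)+\varepsilon_n(m_2-fm_0)+o(\varepsilon_n).
\]
Since $f$ is differentiable at $s$, we conclude that
\begin{equation}\label{ode}
(m_1-sm_0)\,f'=m_2-fm_0\qquad\text{on } I.
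\end{equation}
If $m_1-sm_0$ is nonzero at some point, then near that point $f'$ is a quotient of $C^1$ functions, and we are done.

Otherwise both sides of \eqref{ode} vanish identically, which says that
\[
(M-m_0(s)L)\,v(s)=0\qquad\text{for all } s\in I.
\]
The function $m_0$ is not constant, because the vectors $v(s)$ span $W$ and $M\notin\R L$. As $L$ has rank $3$, the $3\times4$ matrix $M-tL$ has rank $3$ for all but finitely many $t$. So on some subinterval $M-m_0(s)L$ has rank $3$, and $v(s)$ spans its kernel. On that subinterval, Cramer's rule gives
\[
s=R_1(m_0(s)),\qquad f(s)=R_2(m_0(s)),
\]
where $R_1(t)$ and $R_2(t)$ are ratios of signed $3\times3$ minors of $M-tL$, with denominator nonzero at $t=m_0(s)$. Differentiating the first identity gives $R_1'(m_0)\,m_0'=1$. The second then gives $f'=R_2'(m_0)/R_1'(m_0)$, which is again $C^1$.
\end{proof}

\subsection{Finding the Twisted Cubic}

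\begin{proposition}[Curvature Gives a Cubic]\label{step2}
If some dual curve $D_x$ contains a curved arc, then $\rho$ is Fuchsian.
\end{proposition}

\begin{proof}
Let $J\subset\bG-\{x\}$ be an open interval that parametrizes a curved arc of $D_x$. Choose $\gamma\in\Gamma-\{e\}$ with both $a=\gamma^+$ and $b=\gamma^-$ in $J$. By (F1) there is a basis $e_0,\dots,e_3$ of $W$ with
\[
\eta^k(b)=\langle e_0,\dots,e_{k-1}\rangle,\qquad \eta^k(a)=\langle e_{4-k},\dots,e_3\rangle .
\]
A linear lift $A$ of $\rho^*(\gamma)$ preserves both flags, so it is diagonal in this basis. The four coordinate hyperplanes are $\eta^3(a)$, $\eta^1(b)+\eta^2(a)$, $\eta^2(b)+\eta^1(a)$ and $\eta^3(b)$. By (F1), for $y\neq a,b$ all four coordinates of $\eta^1(y)=[u_0:u_1:u_2:u_3]$ are therefore nonzero.

For $z\neq b$, let $p_z:W\to\eta^3(b)=\langle e_0,e_1,e_2\rangle$ be the projection with kernel $\eta^1(z)$. It is continuous in $z$ and satisfies $p_{\gamma z}A=Ap_z$, and $p_a$ simply deletes the coordinate $u_3$. The function $Q=u_0u_2/u_1^2$ on $\PP(\eta^3(b))$ satisfies $Q\circ A=cQ$ for a constant $c$, since $A$ is diagonal.

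The arc $p_x\eta^1(J)$ is projectively equivalent to the given curved arc. At the parameter $b$ it passes through $[e_0]$ with tangent line $p_x\eta^2(b)=\langle e_0,e_1\rangle$. By \eqref{taylor}, $Q(p_x\eta^1(z))$ tends to some $\kappa\neq0$ as $z\to b$.

Now let $y\neq a,b$. Since $\gamma^nx\to a$,
\[
Q(p_a\eta^1(y))=\lim_{n\to\infty}Q\big(p_{\gamma^nx}\,\eta^1(y)\big)=\lim_{n\to\infty}c^n\,Q\big(p_x\,\eta^1(\gamma^{-n}y)\big).
\]
Since $\gamma^{-n}y\to b$, the last factor tends to $\kappa\neq0$. Hence $c^n$ converges, and the left side equals $\kappa\lim c^n$, which does not depend on $y$. So there is a constant $\kappa_1\neq0$ with $u_0u_2=\kappa_1u_1^2$ at every such $\eta^1(y)$.

Replacing $\gamma$ by $\gamma^{-1}$ exchanges $a$ and $b$ and reverses the basis. As $a$ also lies in $J$, the same argument gives $u_1u_3=\kappa_2u_2^2$ with $\kappa_2\neq0$. Setting $s=u_1/u_0$, we obtain
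\[
\eta^1(y)=[1:s:\kappa_1s^2:\kappa_1^2\kappa_2s^3].
\]
After rescaling the basis, $\eta^1$ is thus a continuous injection of the circle $\bG$ into the circle $T$, and so a homeomorphism onto $T$.

It follows that $\rho^*(\Gamma)$ preserves $T$, so $\rho^*=\tau\circ j$ for some $j:\Gamma\to\PGL(2,\R)$. The map $\eta^1$ conjugates the action of $\Gamma$ on $\bG$ to its action on $\RP^1$ through $j$. The former is faithful, preserves orientation and is proper on distinct triples, so $j$ is a discrete and faithful representation into $\PSL(2,\R)$. As $\tau$ is self-dual, $\rho$ is Fuchsian.
\end{proof}

\subsection{Deduction of the Theorems}

\begin{proof}[Proof of Theorem \ref{discrete}]
If $E_\rho(\Omega)$ has a non-isolated point, then $\rho$ is Fuchsian by Propositions \ref{step1} and \ref{step2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fibres}]
The set $E_\rho(\Omega)$ is a discrete subspace of a second countable space, so it is countable. Each $x$ with $\leaf(x)=[\Omega]$ gives an element of $E_\rho(\Omega)$ with image $\PP(\xi^3(x))$, and distinct points $x$ give distinct planes.
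\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\rho$ is Fuchsian. Each $D_x$ is the projection of a twisted cubic from one of its points, which is a conic. So every leaf is an ellipse, and (2) and (4) hold.

Clearly (2) implies (3). If (3) holds, then some fibre of $\leaf$ is uncountable, and (1) follows from Corollary \ref{fibres}.

Finally, assume (4). If a leaf is divisible or represents a closed point, then (2) holds by Theorem \ref{benzecri} and Lemma \ref{closedleaf}, and hence so does (1). Otherwise some leaf $C_x$ has nontrivial projective automorphisms $h_n$ tending to the identity. Choose $\Omega$ and $\iota\in E_\rho(\Omega)$ with $\iota(\Omega)=C_x$. The elements $h_n\circ\iota$ of $E_\rho(\Omega)$ differ from $\iota$ and converge to it, so (1) follows from Theorem \ref{discrete}.
\end{proof}

\end{document}
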